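\documentclass[letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Vm}{V_{\min}}
\newcommand{\Vmx}{V_{\max}}
\newcommand{\Mfb}{M^\ast_{\mathrm{fb}}}
\newcommand{\de}{\mathrel{\mathop:}=}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{An Elementary Proof That Timid/Bold Coding\\ Is Second-Order Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wagner, Shende, and Altu\u{g} showed that, among discrete memoryless channels with positive minimum dispersion, feedback raises the second-order coding rate exactly when two capacity-achieving input distributions have different dispersions. Their lower and upper bounds rest on limit theorems for diffusions and martingales. We give a short proof in which these are replaced by the Taylor expansion of one explicit function. The same expansion yields a converse that matches the rate of their timid/bold scheme. This determines the second-order coding rate with feedback for every such channel. Their three impossibility results, for simple-dispersion, compound-dispersion, and very noisy channels, follow as corollaries.
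\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that a message is to be sent in $n$ uses of a discrete memoryless channel (DMC), with error probability at most $\varepsilon$, and that the encoder sees every past output. The logarithm of the largest possible number of messages is $nC+o(n)$, just as it is without feedback~\cite{Shannon56}. We are concerned with the term of order $\sqrt n$. Without feedback this term was found by Strassen~\cite{Strassen} (see also~\cite{Hayashi,PPV10}). It involves $\Vm$ and $\Vmx$, the smallest and largest variances of the information density over the capacity-achieving input distributions.

Feedback leaves this term unchanged for certain symmetric channels~\cite{PPV11}, but not for all channels~\cite{AW14}. Wagner, Shende, and Altu\u{g}~\cite{WSA} explained the improvement by a gambling analogy. The accumulated information density is a fortune that must exceed a target at time $n$. Every capacity-achieving input distribution is a bet with the same mean, so only the variance is at issue. One should take the riskiest bet when behind schedule and the safest bet when ahead. They call the resulting scheme \emph{timid/bold coding}; its continuous-time counterpart is a control rule of McNamara~\cite{McNamara}.

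The main achievability result of~\cite{WSA} gives the second-order rate attained by this scheme. Its proof smooths the switching rule, passes from the random walk to a diffusion, removes the smoothing with a second limit theorem, and quotes the transition density of the limit. A converse for $\Vm=\Vmx$, proved using code modification and a martingale Berry--Esseen theorem, then shows that feedback helps if and only if $\Vm<\Vmx$. For the latter channels, \cite{WSA} obtains an upper bound by means of a Skorokhod embedding, a time change, a mimicking theorem, and McNamara's theorem. This bound does not in general meet the lower bound, and the optimality of timid/bold coding is left open. Mross, Deppe, and Jorswieck~\cite{MDJ} have recently appealed to the same diffusion argument for identification with feedback, where they leave the corresponding question open.

We prove the achievability result, together with a matching converse, without any limit theorem. The rate in question is a quantile of a distribution function $G$ that is made of two Gaussian halves. We follow the value of $G(z/\sqrt t)$ along the transmission, where $z$ is the shortfall from the target and $t$ is the time remaining. By Taylor's theorem, its expectation is nearly constant under timid/bold coding, and it can hardly decrease if the variance of each step lies in $[\Vm,\Vmx]$. The first fact gives achievability.

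The second fact does not yet give a converse, because an individual input symbol can have a variance outside $[\Vm,\Vmx]$. But an encoder that sustains such a variance over a block of $m$ symbols must either lose mean information or distort the output statistics of that block. We charge for the distortion by tilting the auxiliary output distribution toward atypical blocks. The charge enters the Taylor expansion as a drift, which outweighs the benefit of the illicit variance. This step is what closes the gap, and to our knowledge the resulting converse is new.

Several ingredients are borrowed. The scheme and its rate are from~\cite{WSA}. The function $G(z/\sqrt t)$ is, up to reflection, a known solution of Peng's nonlinear heat equation; see Peng and Zhou~\cite[Theorem~2]{PZ}, who also credit~\cite{PYY}. Telescoping a smooth function along a sum is Lindeberg's method~\cite{Lindeberg}, and Peng~\cite{Peng} applied it with solutions of that equation. Central limit theorems for variances confined to an interval appear in~\cite{Peng,Rokhlin,CEZ}. Auxiliary output distributions that guard against atypical compositions of the whole codeword are used in~\cite{Hayashi,FT,WSA}. We do not invoke any of these results. Our two theorems use only the standard optimality conditions for capacity.

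Section~\ref{sec:statement} fixes the notation and states the results. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converse, and Section~\ref{sec:cor} derives the corollaries. Two standard coding bounds are proved in the Appendix.

\section{Notation, definitions and statement of the results}
\label{sec:statement}

\subsection{Notation}
The alphabets $\X$ and $\Y$ are finite, and $\PP(\X)$ is the set of distributions on $\X$. We write $PW$ for the output distribution of the channel $W$ under the input distribution $P$. The type (empirical distribution) of a string $v$ is $T_v$, and $\|\cdot\|$ is the $\ell_1$ norm. The standard Gaussian density and distribution function are $\phi$ and $\Phi$. Logarithms are natural.

\subsection{Definitions}
Let $W$ be a DMC in which every output can occur, let $C$ be its capacity, and let $\Pi^\ast$ be the set of input distributions that achieve $C$. We use the following facts~\cite[Theorem~4.5.1 and its Corollaries~1 and~2]{Gallager}. All $P\in\Pi^\ast$ have the same output distribution $PW=q^\ast$, which is strictly positive. Moreover,
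\begin{equation}
\label{eq:kkt}
d(x)\de D\big(W(\cdot|x)\,\big\|\,q^\ast\big)\le C \quad\text{for all } x,
\end{equation}
with equality if $P(x)>0$ for some $P\in\Pi^\ast$. Define
\[
\ii(x,y)\de\log\frac{W(y|x)}{q^\ast(y)},\qquad
\nu_x\de\mathrm{Var}[\ii(X,Y)\mid X=x],\qquad
V(P)\de\sum_x P(x)\nu_x ,
\]
with $\log 0=-\infty$. Let $\Vm$ and $\Vmx$ be the minimum and maximum of $V$ over $\Pi^\ast$, attained at $Q_{\min}$ and $Q_{\max}$. By the equality case of~\eqref{eq:kkt}, if $X\sim P\in\Pi^\ast$ then $\ii(X,Y)$ has mean $C$ and variance $V(P)$. Following~\cite{WSA}, a channel with $\Vm>0$ is \emph{simple-dispersion} if $\Vm=\Vmx$ and \emph{compound-dispersion} if $\Vm<\Vmx$.

A feedback code of length $n$ with $M$ messages sends $X_k=f(w,Y^{k-1})$ at time $k$ when the message is $w$, and decodes to $g(Y^n)$. The message is uniformly distributed. Let $\Mfb(n,\varepsilon)$ be the largest $M$ for which some such code has error probability at most $\varepsilon$. The \emph{second-order coding rate with feedback} is the limit inferior of $(\log\Mfb(n,\varepsilon)-nC)/\sqrt n$.

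\begin{definition}
For $a,b>0$, the \emph{two-piece normal} distribution function is
\begin{equation}
\label{eq:G}
G_{a,b}(z)\de
\begin{cases}
\dfrac{2a}{a+b}\,\Phi(z/a), & z\le 0,\\[2ex]
1-\dfrac{2b}{a+b}\,\Phi(-z/b), & z>0.
\end{cases}
\end{equation}
\end{definition}
Given a channel with $\Vm>0$, we take $a=\sqrt{\Vm}$ and $b=\sqrt{\Vmx}$, and we write $G=G_{a,b}$. This function is continuous and strictly increasing. With $\beta=a/b$, its inverse is
\begin{equation}
\label{eq:Ginv}
G^{-1}(\varepsilon)=
\begin{cases}
\sqrt{\Vm}\,\Phi^{-1}\!\left(\frac{\varepsilon(1+\beta)}{2\beta}\right), & 0<\varepsilon\le\frac{\beta}{1+\beta},\\[1.5ex]
\sqrt{\Vmx}\,\Phi^{-1}\!\left(\frac{\varepsilon(1+\beta)+1-\beta}{2}\right), & \frac{\beta}{1+\beta}<\varepsilon<1.
\end{cases}
\end{equation}

\subsection{Statement of results}
In view of~\eqref{eq:Ginv}, our first theorem is precisely~\cite[Theorem~2]{WSA}.\footnote{Theorem numbers refer to the arXiv version of~\cite{WSA}. Theorem~1 there is a weaker, preliminary form of Theorem~2, and we do not treat it separately.}

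\begin{theorem}[Achievability]
\label{thm:ach}
If $\Vm>0$ and $0<\varepsilon<1$, then
\[
\liminf_{n\to\infty}\frac{\log\Mfb(n,\varepsilon)-nC}{\sqrt n}\ge G^{-1}(\varepsilon).
\]
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:ach}.
\end{IEEEproof}

The second theorem says that no feedback code does better.

\begin{theorem}[Converse]
\label{thm:conv}
If $\Vm>0$ and $0<\varepsilon<1$, then
\[
\limsup_{n\to\infty}\frac{\log\Mfb(n,\varepsilon)-nC}{\sqrt n}\le G^{-1}(\varepsilon).
\]
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:conv}.
\end{IEEEproof}

Thus $\log\Mfb(n,\varepsilon)=nC+\sqrt n\,G^{-1}(\varepsilon)+o(\sqrt n)$. For comparison, the second-order coding rate without feedback is $\sqrt{\Vm}\,\Phi^{-1}(\varepsilon)$ for $\varepsilon<1/2$ and $\sqrt{\Vmx}\,\Phi^{-1}(\varepsilon)$ for $\varepsilon\ge1/2$~\cite{Strassen}. The next three statements contain Theorems~3, 4, and~5 of~\cite{WSA}, respectively. They are proved in Section~\ref{sec:cor}.

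\begin{corollary}[When feedback helps]
\label{cor:dich}
For each $0<\varepsilon<1$, feedback strictly increases the second-order coding rate of a compound-dispersion channel. For a simple-dispersion channel, the limit in Theorem~\ref{thm:conv} equals $\sqrt{\Vm}\,\Phi^{-1}(\varepsilon)$, so feedback gives no increase.
\end{corollary}

\begin{corollary}[A bound in terms of single inputs]
\label{cor:nu}
Let $\nu_{\min}=\min_x\nu_x$ and $\nu_{\max}=\max_x\nu_x$. If $\nu_{\min}>0$, then Theorem~\ref{thm:conv} remains true when $\Vm$ and $\Vmx$ are replaced by $\nu_{\min}$ and $\nu_{\max}$ in~\eqref{eq:Ginv} and in $\beta$. The resulting bound is tight only if $\nu_{\min}=\Vm$ and $\nu_{\max}=\Vmx$.
\end{corollary}

\begin{corollary}[Very noisy channels]
\label{cor:vnc}
Let $W_\zeta(y|x)=\Gamma(y)(1+\zeta\theta(x,y))$, where $\Gamma$ is a strictly positive distribution, $\sum_y\Gamma(y)\theta(x,y)=0$ for all $x$, and the rows $\theta(x,\cdot)$ are not all equal. With all quantities evaluated for $W_\zeta$, and for $0<\varepsilon<1$,
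\[
\lim_{\zeta\to0}\,\lim_{n\to\infty}\frac{\log\Mfb(n,\varepsilon)-nC}{\sqrt{n\Vm}}=\Phi^{-1}(\varepsilon),
\]
and the same holds with $\Vmx$ in the denominator.
\end{corollary}

\section{Proof of Theorem~\ref{thm:ach}}
\label{sec:ach}

\subsection{A Taylor expansion}
Let $\sigma(z)=a$ for $z\le0$ and $\sigma(z)=b$ for $z>0$. Differentiating~\eqref{eq:G} gives
\begin{equation}
\label{eq:ode}
G'(z)=\frac{2}{a+b}\,\phi\!\left(\frac{z}{\sigma(z)}\right),\qquad
G''(z)=-\frac{z}{\sigma^2(z)}\,G'(z).
\end{equation}
Both formulas are valid at $z=0$, where the one-sided values agree. Thus $G''$ is continuous. It has a bounded derivative away from the origin, so it is Lipschitz.

Given $\delta\in(0,1)$, define
\[
u(t,z)\de G(z/\sqrt t),\qquad t\in J\de[\delta^4,1+\delta^4],\quad z\in\R .
\]
We restrict $t$ to $J$ in order to stay away from the singularity at $t=0$. With $s=z/\sqrt t$, we obtain from~\eqref{eq:ode} that
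\begin{equation}
\label{eq:heat}
u_t=-\frac{sG'(s)}{2t}=\frac{\sigma^2(z)}{2}\,u_{zz},\qquad
u_{tt}=\frac{3sG'(s)+s^2G''(s)}{4t^2}.
\end{equation}
On $J\times\R$, therefore, $u_z$ is positive, $u_{zz}$ and $u_{tt}$ are bounded, and $u_{zz}$ is Lipschitz in $z$, uniformly in $t$.

The following lemma is deterministic. It serves for both theorems.

\begin{Lemma}
\label{lem:taylor}
Let $L$ be a positive integer, $h=1/L$, and $t_j=1+\delta^4-jh$. Let $Z_0,\dots,Z_L$ be real numbers whose increments $\xi_j=Z_j-Z_{j-1}$ satisfy $|\xi_j|\le K\sqrt h$. Put
\[
A_j=u_z(t_j,Z_{j-1}),\qquad B_j=\tfrac12u_{zz}(t_j,Z_{j-1}).
\]
Then
\begin{equation}
\label{eq:taylor}
G\!\left(\frac{Z_L}{\delta^2}\right)=G\!\left(\frac{Z_0}{\sqrt{1+\delta^4}}\right)
+\sum_{j=1}^L\Big[A_j\xi_j+B_j\big(\xi_j^2-h\sigma^2(Z_{j-1})\big)\Big]+O(\sqrt h),
\end{equation}
where the implied constant depends only on $a$, $b$, $\delta$, and $K$.
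\end{Lemma}
\begin{IEEEproof}
Expand in $z$, and then in $t$ using~\eqref{eq:heat}:
\begin{align*}
u(t_j,Z_j)-u(t_j,Z_{j-1})&=A_j\xi_j+B_j\xi_j^2+O(|\xi_j|^3),\\
u(t_{j-1},Z_{j-1})-u(t_j,Z_{j-1})&=B_j\,h\sigma^2(Z_{j-1})+O(h^2).
\end{align*}
Subtract the second line from the first and sum over $j$. The left side telescopes to $u(t_L,Z_L)-u(t_0,Z_0)$, and each of the $1/h$ error terms is $O(h^{3/2})$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:ach}}
Fix $r<G^{-1}(\varepsilon)$. Every sufficiently small $\delta>0$ satisfies
\begin{equation}
\label{eq:delta-ach}
\frac{G\big(r/\sqrt{1+\delta^4}\big)}{G(1/\delta)}<\varepsilon ,
\end{equation}
and we fix one. Define the shortfall at time $k$ by
\[
Z_k\de r-\frac1{\sqrt n}\sum_{j=1}^k\big(\ii(X_j,Y_j)-C\big).
\]
Draw $X_k$ from $Q_{\max}$ if $Z_{k-1}>0$ and from $Q_{\min}$ otherwise. Given the past, the increment $\xi_k=Z_k-Z_{k-1}$ then has mean zero and second moment $\sigma^2(Z_{k-1})/n$. It is $O(1/\sqrt n)$, because $W(Y_k|X_k)>0$ almost surely.

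Apply Lemma~\ref{lem:taylor} with $L=n$. Since $A_k$ and $B_k$ are determined by the past, every summand in~\eqref{eq:taylor} has mean zero. By Markov's inequality,
\begin{equation}
\label{eq:short}
\Pr(Z_n\ge\delta)\le\frac{\E\,G(Z_n/\delta^2)}{G(1/\delta)}
=\frac{G\big(r/\sqrt{1+\delta^4}\big)}{G(1/\delta)}+O\!\left(\frac1{\sqrt n}\right).
\end{equation}
Now use Lemma~\ref{lem:ach} in the Appendix with
\[
\tau=nC+(r-\delta)\sqrt n,\qquad M=\big\lceil e^{\tau-\delta\sqrt n}\big\rceil .
\]
It provides a code with $M$ messages whose error probability is at most $\Pr(Z_n\ge\delta)+e^{-\delta\sqrt n}$. By~\eqref{eq:delta-ach} and~\eqref{eq:short}, this is below $\varepsilon$ for large $n$. Hence the limit inferior in the theorem is at least $r-2\delta$. Let $\delta\downarrow0$ and then $r\uparrow G^{-1}(\varepsilon)$.
\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:conv}}
\label{sec:conv}

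\subsection{A penalty for leaving $\Pi^\ast$}
For $P\in\PP(\X)$, define
\[
\Delta(P)\de\sum_xP(x)\big(C-d(x)\big)+\|PW-q^\ast\| .
\]
Both terms are nonnegative. If both vanish, then $I(P;W)=\sum_xP(x)d(x)=C$. So $\Delta$ is continuous, nonnegative, and strictly positive outside $\Pi^\ast$. The next lemma says that a drift proportional to $\Delta(P)$ cancels almost all of the advantage of using $P$.

\begin{Lemma}
\label{lem:penalty}
For each $\delta\in(0,1)$ there is a $\Lambda>0$ such that, for all $t\in J$, $z\in\R$, and $P\in\PP(\X)$,
\begin{equation}
\label{eq:penalty}
\Lambda\,u_z(t,z)\,\Delta(P)+\tfrac12u_{zz}(t,z)\big(V(P)-\sigma^2(z)\big)\ge-\delta .
\end{equation}
\end{Lemma}
\begin{IEEEproof}
Call the second term $H(t,z,P)$. It is bounded, it is continuous by~\eqref{eq:heat}, and it tends to zero as $|z|\to\infty$, uniformly in $t$ and $P$. Hence the set $\mathcal S=\{H\le-\delta\}$ is compact. Outside $\mathcal S$, \eqref{eq:penalty} holds for every $\Lambda>0$.

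If $P\in\Pi^\ast$ then $H\ge0$. Indeed, for $z\le0$ we have $u_{zz}\ge0$ and $V(P)\ge a^2$, while for $z>0$ we have $u_{zz}\le0$ and $V(P)\le b^2$. So the continuous function $u_z\Delta$ is positive on $\mathcal S$, and is therefore bounded away from zero there. Any sufficiently large $\Lambda$ will do.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:conv}}
Fix $r>G^{-1}(\varepsilon)$. Every sufficiently small $\delta>0$ satisfies
\begin{equation}
\label{eq:delta-conv}
G\big(r/\sqrt{1+\delta^4}\big)-G(-1/\delta)-\delta>\varepsilon ,
\end{equation}
and we fix one. Take $\Lambda$ from Lemma~\ref{lem:penalty}, and then an integer $m$ with $2\Lambda\sqrt{|\Y|/m}\le\delta$. These constants stay fixed as $n$ grows. Implied constants below may depend on them and on $W$, but not on $n$ or on the code.

Suppose first that $n=mL$. Split the time indices into consecutive blocks $I_1,\dots,I_L$ of length $m$, and set
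\[
h=\frac1L=\frac mn,\qquad \lambda=\frac{\Lambda m}{\sqrt n}.
\]
We assume that $n$ is large enough for $\lambda\le1/2$.

\emph{Step 1: The auxiliary output measure.} For $v\in\Y^m$, let $\rho(v)=\|T_v-q^\ast\|\in[0,2]$. Define
\[
q(y^n)\de\prod_{k=1}^nq^\ast(y_k)\cdot\exp\Big(\lambda\sum_{j=1}^L\rho(y_{I_j})\Big).
\]
Let $\E_\ast$ denote expectation over $m$ independent symbols with law $q^\ast$. The frequency of a symbol $y$ then has variance at most $q^\ast(y)/m$, so
\[
\E_\ast\rho\le\sum_y\sqrt{q^\ast(y)/m}\le\sqrt{|\Y|/m}\le\frac{\delta}{2\Lambda}.
\]
Since $e^x\le1+2x$ on $[0,1]$ and $L\lambda=\Lambda\sqrt n$, the total mass of $q$ satisfies
\begin{equation}
\label{eq:mass}
\|q\|=\big(\E_\ast e^{\lambda\rho}\big)^L\le\exp\big(2L\lambda\,\E_\ast\rho\big)\le e^{\delta\sqrt n}.
\end{equation}

\emph{Step 2: Reduction to a walk.} Consider any feedback code with $\log M\ge nC+(r+3\delta)\sqrt n$. For each block, define the noise and the penalty
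\[
U_j\de\sum_{k\in I_j}\big(\ii(X_k,Y_k)-d(X_k)\big),\qquad
D_j\de\frac1m\sum_{k\in I_j}\big(C-d(X_k)\big)+\rho(Y_{I_j}).
\]
Let $Z_0=r$, and let $Z_j$ have the increments
\[
\xi_j\de\frac{\lambda D_j-U_j}{\sqrt n}=h\Lambda D_j-\frac{U_j}{\sqrt n}.
\]
Because $d\le C$ and $\lambda\le m$,
\begin{align*}
\log\frac{\prod_kW(Y_k|X_k)}{q(Y^n)}-nC
&=\sum_{j=1}^L\Big[U_j-\sum_{k\in I_j}\big(C-d(X_k)\big)-\lambda\rho(Y_{I_j})\Big]\\
&\le\sum_{j=1}^L(U_j-\lambda D_j)=\sqrt n\,(r-Z_L).
\end{align*}
Apply Lemma~\ref{lem:conv} in the Appendix with $\tau=nC+(r+\delta)\sqrt n$. By~\eqref{eq:mass}, the error probability $P_{\mathrm e}$ of the code satisfies
\begin{equation}
\label{eq:pe}
P_{\mathrm e}\ge\Pr(Z_L\ge-\delta)-e^{-\delta\sqrt n}
\ge\E\,G(Z_L/\delta^2)-G(-1/\delta)-e^{-\delta\sqrt n}.
\end{equation}
The second inequality holds because $G\le1$ everywhere and $G(z/\delta^2)\le G(-1/\delta)$ for $z<-\delta$.

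\emph{Step 3: The increments.} Let $\E_j$ denote expectation given the message and the outputs before block $j$. Let
\[
P_j\de\E_j\big[T_{X_{I_j}}\big]\in\PP(\X)
\]
be the expected input type of that block. Given the message and $Y^{k-1}$, the input $X_k$ is determined and $Y_k$ has law $W(\cdot|X_k)$. So the summands of $U_j$ are martingale differences with conditional variances $\nu_{X_k}$, and
\[
\E_jU_j=0,\qquad \E_jU_j^2=mV(P_j),\qquad \E_j\big[T_{Y_{I_j}}\big]=P_jW .
\]
The last identity and Jensen's inequality give $\E_jD_j\ge\Delta(P_j)$. Also, $U_j$ and $D_j$ are $O(1)$, so $\xi_j=O(\sqrt h)$ and $\xi_j^2=U_j^2/n+O(h^{3/2})$. Therefore
\[
\E_j\xi_j\ge h\Lambda\,\Delta(P_j),\qquad \E_j\xi_j^2=hV(P_j)+O(h^{3/2}).
\]

Now apply Lemma~\ref{lem:taylor}. The coefficients $A_j$ and $B_j$ are determined before block $j$, with $A_j>0$ and $B_j=O(1)$. Hence
\begin{align*}
\E_j\Big[A_j\xi_j+B_j\big(\xi_j^2-h\sigma^2(Z_{j-1})\big)\Big]
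&\ge h\Big[\Lambda A_j\Delta(P_j)+B_j\big(V(P_j)-\sigma^2(Z_{j-1})\big)\Big]-O(h^{3/2})\\
&\ge-h\delta-O(h^{3/2}),
\end{align*}
where the last step is Lemma~\ref{lem:penalty}. Taking expectations in~\eqref{eq:taylor} yields
\begin{equation}
\label{eq:sub}
\E\,G(Z_L/\delta^2)\ge G\big(r/\sqrt{1+\delta^4}\big)-\delta-O(\sqrt h).
\end{equation}

\emph{Step 4: Conclusion.} By~\eqref{eq:delta-conv}, \eqref{eq:pe}, and~\eqref{eq:sub}, every such code has $P_{\mathrm e}>\varepsilon$ once $n$ is large. Thus
\[
\log\Mfb(n,\varepsilon)<nC+(r+3\delta)\sqrt n
\]
for all large multiples $n$ of $m$. A decoder can ignore extra channel uses, so $\Mfb(n,\varepsilon)$ is nondecreasing in $n$. Rounding $n$ up to a multiple of $m$ therefore extends the bound to all large $n$, at the cost of an $O(1)$ term. Hence the limit superior in the theorem is at most $r+3\delta$. Let $\delta\downarrow0$ and then $r\downarrow G^{-1}(\varepsilon)$.
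\hfill\IEEEQED

\section{Proofs of the corollaries}
\label{sec:cor}

\subsection{Corollaries~\ref{cor:dich} and~\ref{cor:nu}}
On both branches of~\eqref{eq:G}, $G_{a,b}(z)$ is strictly increasing in $a$ and strictly decreasing in $b$. So $G_{a,b}^{-1}(\varepsilon)$ is strictly decreasing in $a$ and strictly increasing in $b$. Also, $G_{c,c}^{-1}(\varepsilon)=c\,\Phi^{-1}(\varepsilon)$.

It follows that $G^{-1}(\varepsilon)=a\,\Phi^{-1}(\varepsilon)$ if $a=b$, and that $G^{-1}(\varepsilon)$ strictly exceeds both $a\,\Phi^{-1}(\varepsilon)$ and $b\,\Phi^{-1}(\varepsilon)$ if $a<b$. Together with the two theorems and Strassen's formula, this proves Corollary~\ref{cor:dich}. Corollary~\ref{cor:nu} follows from the same monotonicity, since $\nu_{\min}\le\Vm\le\Vmx\le\nu_{\max}$.
\hfill\IEEEQED

\subsection{Very noisy channels}
For small $\zeta\ne0$, the rows of $W_\zeta$ are not all equal, so $C>0$. Since $q^\ast$ is a mixture of these rows, the ratio $\ell=W_\zeta(y|x)/q^\ast(y)$ tends to $1$ as $\zeta\to0$, for every $x$ and $y$. We have
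\[
d(x)=\sum_yq^\ast(y)\,(\ell\log\ell-\ell+1),\qquad
\nu_x+d(x)^2=\sum_yq^\ast(y)\,\ell\log^2\ell .
\]
The terms of the first sum are nonnegative, and $\ell\log^2\ell=(2+o(1))(\ell\log\ell-\ell+1)$ as $\ell\to1$. Since $d(x)\to0$, this gives $\nu_x=(2+o(1))\,d(x)$.

Every $P\in\Pi^\ast$ is supported on inputs with $d(x)=C$. So $\Vm$ and $\Vmx$ are both $(2+o(1))C$. In particular, $\Vm>0$ for small $\zeta$, and $b/a\to1$. By the two theorems, the inner limit in Corollary~\ref{cor:vnc} is $G_{a,b}^{-1}(\varepsilon)/a=G_{1,b/a}^{-1}(\varepsilon)$, which tends to $\Phi^{-1}(\varepsilon)$. Dividing by $b$ instead of $a$ gives the same limit.
\hfill\IEEEQED

\appendix

The two bounds below are feedback versions of Shannon's achievability bound~\cite{Shannon57} and of the Verd\'u--Han converse with an auxiliary output measure~\cite{VH,Hayashi,PPV10}. Similar statements appear in the appendix of~\cite{WSA}. We include the proofs so that the argument is complete.

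\begin{Lemma}[Achievability]
\label{lem:ach}
Let $F$ assign a distribution $F(\cdot|x^{k-1},y^{k-1})\in\Pi^\ast$ to each history, and let $(X^n,Y^n)$ have the law $\prod_kF(x_k|x^{k-1},y^{k-1})W(y_k|x_k)$. For every positive integer $M$ and real $\tau$, some feedback code with $M$ messages has error probability at most
\[
\Pr\Big(\sum_{k=1}^n\ii(X_k,Y_k)\le\tau\Big)+(M-1)e^{-\tau}.
\]
\end{Lemma}
\begin{IEEEproof}
Generate the maps $f(w,\cdot)$ independently for the different messages $w$. Proceeding in order of increasing $k$, draw $f(w,y^{k-1})$ from $F(\cdot|x^{k-1},y^{k-1})$, where $x_j=f(w,y^{j-1})$ for $j<k$. Give message $w$ the score
\[
S_w(y^n)=\sum_{k=1}^n\ii\big(f(w,y^{k-1}),y_k\big).
\]
The decoder outputs a message with the highest score. An error requires that the true message score at most $\tau$, or that some other message score more than $\tau$.

Averaged over the code, the transmitted and received strings have the law in the statement, which accounts for the first term. For the second, note that $\sum_xP(x)e^{\ii(x,y)}=1$ for every $P\in\Pi^\ast$ and every $y$. Summing over $x_n,\dots,x_1$ in turn shows that $\E\,e^{S_w(y^n)}=1$ for each fixed $y^n$. If $w$ is not sent, then $f(w,\cdot)$ is independent of $Y^n$, so $\Pr(S_w(Y^n)>\tau)\le e^{-\tau}$ by Markov's inequality. The union bound gives the claim for the average code, and hence for some code.
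\end{IEEEproof}

\begin{Lemma}[Converse]
\label{lem:conv}
For every positive function $q$ on $\Y^n$ and every real $\tau$, each feedback code with $M$ messages has error probability
\[
P_{\mathrm e}\ge\Pr\Big(\log\frac{\prod_kW(Y_k|X_k)}{q(Y^n)}\le\tau\Big)-\frac{e^\tau\|q\|}{M}.
\]
\end{Lemma}
\begin{IEEEproof}
The probability that $Y^n=y^n$ and decoding is correct equals
\[
\frac1M\prod_{k=1}^nW\big(y_k\,\big|\,f(g(y^n),y^{k-1})\big).
\]
If the event in the statement occurs for this message and output, then this quantity is at most $e^\tau q(y^n)/M$. Summing over $y^n$, the probability that the event occurs and decoding is correct is at most $e^\tau\|q\|/M$.
\end{IEEEproof}

\end{document}
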